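\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{procedure}[theorem]{Procedure}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\YQS}{\hat{\mathscr{S}}}
\newcommand{\dI}{\mathfrak{S}^*}
\newcommand{\I}{\mathfrak{S}}
\newcommand{\dYQS}{\hat{\mathbf{s}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\hat{A}}
\newcommand{\s}{\mathsf{s}}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\sgn}{sgn}

\title[Records and Young Quasisymmetric Schurs]{Record-Refined Skew Schur Functions Expand Positively into Young Quasisymmetric Schur Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
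\keywords{quasisymmetric functions, dual immaculate functions, Schensted insertion, records, key polynomials}

\begin{document}
\maketitle

\paragraph{Abstract.}
Allen, Hallam, and Mason proved that dual immaculate functions are positive in the Young quasisymmetric Schur basis. We extend their theorem, with a combinatorial rule, to the generating function for tableaux of any skew shape whose reading words have left-to-right minima in any prescribed set of positions. We identify their coefficients with the coefficients of key polynomials, which determines exactly when they vanish. We then settle their two conjectures on the inverse expansion. The conjectured alternating formula is true and extends to all partitions. The conjecture that all inverse coefficients lie in $\{-1,0,1\}$ holds for at most three rows and fails for every larger number of rows. We also classify the extended Schur functions that are Young quasisymmetric Schur positive.

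\section{Introduction}\label{sec:intro}

Many Schur positivity results have a common explanation. Schensted insertion divides words into classes according to their recording tableaux, and the generating function of each class is a Schur function. The reading words of the semistandard tableaux of a skew shape form a union of such classes, and counting the classes gives the Remmel--Whitney form of the Littlewood--Richardson rule~\cite{RW,Sta}.

The algebra $QSym$ of quasisymmetric functions has several bases modeled on the Schur functions. The quasisymmetric Schur functions of Haglund, Luoto, Mason, and van Willigenburg~\cite{HLMW} are sums of Demazure atoms, and they satisfy a refined Littlewood--Richardson rule~\cite{HLMW2}. We use their mirror images, the \emph{Young quasisymmetric Schur functions} $\YQS_\beta$~\cite{LMW}, which have recently been given a crystal-theoretic interpretation~\cite{BDMS}. The \emph{dual immaculate functions} $\dI_\alpha$~\cite{BBSSZ} and the \emph{extended Schur functions} $\E_\alpha$~\cite{AS,CFLSX} are dual to two Schur-like bases of the algebra $NSym$ of noncommutative symmetric functions. We call a function \emph{$\YQS$-positive} if it is a nonnegative combination of the $\YQS_\beta$.

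Allen, Hallam, and Mason~\cite[Theorem 1.1]{AHM} proved that
\begin{equation}\label{eq:AHM}
\dI_\alpha=\sum_\beta c_{\alpha,\beta}\YQS_\beta,
\end{equation}
where $c_{\alpha,\beta}$ counts certain dual immaculate recording tableaux (DIRTs). Mason and Searles~\cite{MS} lifted~\eqref{eq:AHM} to the polynomial ring, and Lee and Oh~\cite{LO} realized it by a filtration of $0$-Hecke modules. Marcum and Niese~\cite{MN} found another $\YQS$-positive family, the $\E_\alpha$ for which $\alpha$ is a shuffle of a partition with a string of ones. Two conjectures on the inverse of~\eqref{eq:AHM} were posed in~\cite[Section 6]{AHM}. To our knowledge only the two-row case has been treated, by Butts~\cite{But}.

In this paper we show that~\eqref{eq:AHM} is one case of a positivity property shared by all unions of Schensted classes. A \emph{record} of a word $w=w_1\cdots w_n$ is a position $k$ such that $w_k<w_j$ for all $j<k$. Let $\Rec(w)$ be the set of records and let $Q(w)$ be the Schensted recording tableau. For a skew shape $D$, let $s_{D,S}$ be the generating function for the semistandard tableaux of shape $D$ whose reading words have record set $S$. Thus the skew Schur function $s_D$ equals $\sum_S s_{D,S}$.

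\begin{theorem}\label{thm:main}
Let $\mathcal Q$ be any set of standard Young tableaux with $n$ cells, and let $S\subseteq\{1,\dots,n\}$. Then
\[
\sum_{Q(w)\in\mathcal Q,\ \Rec(w)=S}x_{w_1}\cdots x_{w_n}=\sum_\beta c^\beta_{\mathcal Q,S}\,\YQS_\beta,
\]
where $c^\beta_{\mathcal Q,S}$ is the number of composition recording tableaux (Definition~\ref{def:CRT}) of shape $\beta$ and record set $S$ whose columns sort to a member of $\mathcal Q$. In particular, for every skew shape $D$ with $n$ cells,
\[
s_{D,S}=\sum_\beta c^\beta_{D,S}\,\YQS_\beta,
\]
where $c^\beta_{D,S}$ is the number of composition recording tableaux of shape $\beta$ and record set $S$ that fit $D$ (Definition~\ref{def:fit}).
\end{theorem}

Equation~\eqref{eq:AHM} is the case in which no two rows of $D$ share a column and every row begins with a record. Theorem~\ref{thm:main} removes both restrictions. It also implies the positivity theorem of Marcum and Niese, and we prove the converse of their result in Theorem~\ref{thm:ext}. Our second theorem puts the coefficients in closed form, using the key polynomials $\kappa_\beta$ and the Demazure symmetrizer $\pi_{w_0}$.

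\begin{theorem}\label{thm:key}
Fix $\ell\ge1$ and let $y=(y_1,\dots,y_\ell)$.
\begin{enumerate}
\item[(a)] With both sums taken over compositions of length $\ell$,
\[
\sum_\alpha y^\alpha\,\dI_\alpha=\sum_\beta\kappa_\beta(y)\,\YQS_\beta.
\]
That is, $c_{\alpha,\beta}$ is the coefficient of $y^\alpha$ in $\kappa_\beta$.
\item[(b)] Let $D=\lambda/\mu$, where $\lambda$ has length $\ell$ and no row of $D$ is empty, and let $S$ be the set of positions at which the rows of $D$ begin. Then $c^\beta_{D,S}=0$ unless $\beta$ has length $\ell$, in which case it is the coefficient of $s_\lambda(y)$ in $\pi_{w_0}(y^\mu\kappa_\beta)$.
\end{enumerate}
\end{theorem}

For the inverse expansion, write $\YQS_\beta=\sum_\alpha b_{\beta,\alpha}\dI_\alpha$, and let $M(\ell)$ be the supremum of $|b_{\beta,\alpha}|$ over all $\alpha$ and all $\beta$ of length $\ell$. We set $\dI_a=0$ if the integer vector $a$ has an entry that is not positive.

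\begin{theorem}\label{thm:inverse}
The following hold.
\begin{enumerate}
\item[(a)] Let $\lambda$ be a partition of length $\ell$, and let $\tau_i$ be the number of $j$ with $i\le j<\ell$ and $\lambda_j=\lambda_{j+1}$. Then
\[
\YQS_\lambda=\sum_{\sigma\in S_\ell}\sgn(\sigma)\,\dI_{\sigma(\lambda+\tau)-\tau}.
\]
\item[(b)] We have $M(\ell)=1$ if and only if $\ell\le3$. Every integer occurs as some $b_{\beta,\alpha}$, and
\[
2^{\lfloor\ell^2/4\rfloor}\,\ell^{-\ell}\le M(\ell)\le\ell!\,3^{\binom\ell2}.
\]
\end{enumerate}
\end{theorem}

If $\lambda$ has distinct parts then $\tau=0$, and part (a) is Conjecture 6.2 of~\cite{AHM}. Part (b) disproves the assertion $b_{\beta,\alpha}\in\{-1,0,1\}$ in their Conjecture 6.1. For instance, $\dI_{(3,1,7,5)}$ has coefficient $2$ in $\YQS_{(4,2,6,4)}$.

Section~\ref{sec:background} fixes notation and states known results. Section~\ref{sec:insertion} shows how to read the records of a word from a recording tableau of composition shape. Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:key} and draws consequences from them. Section~\ref{sec:inverse} proves Theorem~\ref{thm:inverse}, and Section~\ref{sec:future} lists some open questions.

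\section{Background}\label{sec:background}

A \emph{composition} $\beta=(\beta_1,\dots,\beta_\ell)$ is a sequence of positive integers. Its length is $\ell(\beta)=\ell$, its reversal is $\beta^{rev}$, and its weakly decreasing rearrangement is $\lambda(\beta)$. As in~\cite{AHM} we use French notation. The diagram $D_\beta$ has $\beta_j$ left-justified cells in row $j$ from the bottom, and $(i,j)$ is the cell in column $i$ and row $j$. The weight $x^T$ of a filling or word $T$ is the product of $x_k$ over its entries $k$. We write $[x^a]f$ for the coefficient of $x^a$ in $f$, and $\sigma(a)=(a_{\sigma(1)},\dots,a_{\sigma(\ell)})$.

\begin{definition}
An \emph{immaculate tableau} of shape $\beta$ is a filling $T$ of $D_\beta$ by positive integers whose rows weakly increase and whose first column strictly increases upward. It is an \emph{extended tableau} if the entries of every column strictly increase upward. It is a \emph{semistandard Young composition tableau (SSYCT)} if it obeys the \emph{triple rule}: for cells $(i+1,j)$ and $(i,k)$ of $D_\beta$ with $j<k$,
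\[
T(i,k)\le T(i+1,j)\quad\Longrightarrow\quad T(i+1,k)<T(i+1,j),
\]
where a cell outside $D_\beta$ has entry $\infty$. The functions $\dI_\beta$, $\E_\beta$, and $\YQS_\beta$ are the sums of $x^T$ over these three kinds of tableaux, respectively.
\end{definition}

Each of the three families is a basis of $QSym$ and is positive in Gessel's fundamental basis $\{F_\eta\}$. Entries in row $j$ of an immaculate tableau are at least $j$, and filling each row $j$ with $j$'s gives an SSYCT. Hence $x^\beta$ is the lexicographically leading monomial of $\YQS_\beta$.

The \emph{reading order} of a diagram lists its rows from top to bottom, each from left to right. The \emph{reading word} of a filling lists its entries in this order. We need the following classical facts; see~\cite[Chapter 7 and Appendix 1]{Sta}.

\begin{proposition}\label{prop:RS}
Row insertion $w\mapsto(P(w),Q(w))$ is a bijection from words to pairs consisting of a semistandard and a standard Young tableau of the same shape, and $x^w=x^{P(w)}$. The first row of this shape is as long as a longest weakly increasing subsequence of $w$. The tableau $Q(w_a\cdots w_b)$ is obtained by rectifying the part of $Q(w)$ with entries $a,\dots,b$ and subtracting $a-1$ from each entry.
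\end{proposition}

Let $\s_i$ exchange the $i$th and $(i+1)$st variables of a function, or entries of a vector. Put $t_i=x_{i+1}/x_i$ and
\[
\pi_ig=\frac{y_ig-y_{i+1}\s_ig}{y_i-y_{i+1}},\qquad\theta_if=\frac{\s_if-f}{1-t_i}.
\]
Both families of operators satisfy the braid relations, so $\pi_u$ and $\theta_u$ are defined for $u\in S_\ell$ by reduced words. Also $\theta_i^2=-\theta_i$. If $w_0$ is the longest permutation and $\rho=(\ell-1,\dots,1,0)$, then
\begin{equation}\label{eq:weyl}
\pi_{w_0}g=\frac{\sum_\sigma\sgn(\sigma)\,\sigma(y^\rho g)}{\sum_\sigma\sgn(\sigma)\,\sigma(y^\rho)}.
\end{equation}

\begin{definition}
Let $a\in\mathbb Z_{\ge0}^\ell$. The \emph{key polynomials} are defined by $\kappa_a=y^a$ if $a$ is weakly decreasing and $\kappa_{\s_ia}=\pi_i\kappa_a$ if $a_i>a_{i+1}$. The \emph{Young atoms} are defined by $\A_a=x^a$ if $a$ is weakly increasing and $\A_{\s_ia}=\theta_i\A_a$ if $a_i<a_{i+1}$.
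\end{definition}

The polynomial $\kappa_a$ is fixed by $\s_i$ whenever $a_i\le a_{i+1}$, and $\kappa_{\lambda^{rev}}=s_\lambda(y)$; see~\cite{RS}. The Young atom $\A_a$ is the Demazure atom indexed by $a^{rev}$, written in the variables $x_\ell,\dots,x_1$. After this reversal, two known results read as follows.

\begin{proposition}[\cite{HLMW,Mas09}]\label{prop:atom}
If $\ell(\beta)=\ell$, then $\YQS_\beta(x_1,\dots,x_\ell,0,0,\dots)=\A_\beta$.
\end{proposition}

\begin{proposition}[{Lascoux~\cite[Theorem 6]{Las}}]\label{prop:cauchy}
We have
\[
\prod_{1\le j\le i\le\ell}\frac1{1-x_iy_j}=\sum_{a\in\mathbb Z_{\ge0}^\ell}\A_a(x)\,\kappa_a(y).
\]
\end{proposition}

\section{Insertion, Recording, and Records}\label{sec:insertion}

We use Mason's insertion~\cite{Mas08,HLMW}, in the form given in~\cite[Procedure 3.1]{AHM}.

\begin{procedure}\label{proc:insert}
To insert a letter into an SSYCT $T$, append $\infty$ to every row. Carrying the letter, scan the cells outside the first column, taking the columns from right to left and each column from top to bottom. If the carried letter $k$ satisfies $T(i-1,j)\le k<T(i,j)$ at the cell $(i,j)$, put $k$ in that cell. Stop if the displaced entry is $\infty$, and otherwise continue the scan carrying the displaced entry. If the scan is completed, the carried letter forms a new row, placed so that the first column increases upward. Finally, erase the remaining $\infty$'s.
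\end{procedure}

Let $T(w)$ be the result of inserting $w_1,\dots,w_n$ in turn into the empty tableau. Let $R(w)$ be the filling of the same shape that has $k$ in the cell created at step $k$; when a row is shifted up, its labels move with it. For a filling $T$, let $\sort(T)$ be obtained by pushing the cells of each column to the bottom and arranging their entries in increasing order.

\begin{proposition}[\cite{Mas08,HLMW}; see also \cite{LMW,LO}]\label{prop:mason}
The map $\sort$ is a bijection from the SSYCTs whose shapes rearrange $\lambda$ to the semistandard Young tableaux of shape $\lambda$. For every word $w$, the filling $T(w)$ is an SSYCT and $\sort(T(w))=P(w)$.
\end{proposition}

The recording tableaux of~\cite{AHM} arise only from reading words of immaculate tableaux. To treat all words, we keep their triple condition and drop the conditions involving the first column.

\begin{definition}\label{def:CRT}
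Let $R$ be a filling of $D_\beta$ by $1,\dots,n$, each used once, with increasing rows. Let $R_{\le k}$ consist of the entries at most $k$, with empty rows deleted. We call $R$ a \emph{composition recording tableau (CRT)} if, for every $k$, the row of $R_{\le k}$ that contains $k$ is the lowest row of its length. The \emph{record set} $\Rec(R)$ consists of the entries of the first column that are smaller than all entries below them.
\end{definition}

The condition on $R_{\le k}$ forbids $R(i,g)<R(i,j)<R(i+1,g)$ for $g<j$, where an empty cell has entry $\infty$. So it is equivalent to the recording triple rule of~\cite{AHM}.

\begin{lemma}\label{lem:lift}
For every composition $\beta$, the map $\sort$ is a bijection from CRTs of shape $\beta$ to standard Young tableaux of shape $\lambda(\beta)$.
\end{lemma}

\begin{proof}
Let $R$ be a CRT. Passing from $R_{\le k-1}$ to $R_{\le k}$ adds one cell to the sorted shape, in the column that contains $k$. The sorted shapes therefore form a chain in Young's lattice, and the standard tableau of this chain is $\sort(R)$.

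Conversely, let $Q$ be standard of shape $\lambda(\beta)$, with $n$ in column $i$. Then $\beta$ has a part equal to $i$. A CRT of shape $\beta$ that sorts to $Q$ must have $n$ at the end of the lowest row of length $i$. Deleting that cell leaves a rearrangement of the shape of $Q_{\le n-1}$, and by induction there is exactly one way to fill it.
\end{proof}

We write $Q_\beta$ for the CRT of shape $\beta$ that sorts to $Q$. The next lemma is known~\cite{AHM,HLMW}. We include a short proof.

\begin{lemma}\label{lem:lowest}
After an insertion into an SSYCT $T$, the row containing the new cell is the lowest row of its length.
\end{lemma}

\begin{proof}
Suppose the new cell is in column $i$. Let row $h$ of $T$ have length $i$, and put $e=T(i,h)$. The scan passed the $\infty$ in cell $(i+1,h)$, so the letter carried at that moment was less than $e$. By the triple rule, the entries of $T$ in column $i+1$ below row $h$ are also less than $e$. Hence the letter carried out of column $i+1$ is less than $e$. If $i=1$, the new row is therefore placed below row $h$.

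Let $i>1$, and suppose a carried letter $k<e$ is put in a cell $(i,j)$ with $j>h$. Then $T(i-1,j)\le k<T(i,h)$, so the triple rule gives $T(i,j)<e$. Thus the scan continues, again carrying a letter less than $e$. It follows that the new cell is not above row $h$.
\end{proof}

\begin{proposition}\label{prop:record}
The following hold.
\begin{enumerate}
\item[(a)] If $T(w)$ has shape $\beta$, then $R(w)=Q(w)_\beta$.
\item[(b)] For every CRT $R$ of shape $\beta$, we have $\sum_{R(w)=R}x^w=\YQS_\beta$.
\item[(c)] For every word $w$, we have $\Rec(w)=\Rec(R(w))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma~\ref{lem:lowest}, $R(w)$ is a CRT. Proposition~\ref{prop:mason}, applied to each prefix of $w$, shows that at every step Procedure~\ref{proc:insert} and row insertion create cells in the same column. So $\sort(R(w))=Q(w)$.

(b) By (a) and Lemma~\ref{lem:lift}, $R(w)=R$ if and only if $Q(w)=\sort(R)$ and $T(w)$ has shape $\beta$. By Propositions~\ref{prop:RS} and~\ref{prop:mason}, $w\mapsto T(w)$ is a weight-preserving bijection from these words to the SSYCTs of shape $\beta$.

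(c) Rows never change their relative order. Hence $k\in\Rec(R(w))$ exactly when step $k$ starts a row beneath all existing rows. This holds for $k=1$, so let $k>1$. If $k\in\Rec(w)$, the test $T(i-1,j)\le w_k$ fails at every cell, and $w_k$ starts a new bottom row. Conversely, suppose step $k$ starts a new bottom row with the letter $e$. Carried letters only increase, so $w_k\le e$. Moreover, $e$ is smaller than the former bottom-left entry, which is $\min(w_1,\dots,w_{k-1})$. So $k\in\Rec(w)$.
\end{proof}

It remains to recognize the reading words of a given skew shape.

\begin{definition}\label{def:fit}
Let $R$ be a CRT and $D$ a skew shape, both with $n$ cells, and let $z_k$ be the index of the column of $R$ that contains $k$. We say that $R$ \emph{fits} $D$ if writing $z_1,\dots,z_n$ into $D$ in reading order gives a filling whose rows strictly increase and whose columns weakly increase upward.
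\end{definition}

This condition depends only on $\sort(R)$. The following lemma is a form of the Remmel--Whitney rule~\cite{RW}, which we prove in our conventions.

\begin{lemma}\label{lem:fit}
A word $w$ is the reading word of a semistandard tableau of shape $D$ if and only if $R(w)$ fits $D$.
\end{lemma}

\begin{proof}
The entry $k$ lies in column $z_k$ of $Q(w)$. The first row of the rectification of a standard skew tableau is as long as a longest increasing subsequence of its column reading word. So Proposition~\ref{prop:RS} gives the following for all $a\le b$.
\begin{itemize}
\item[$(*)$] The maximum length of a weakly increasing subsequence of $w_a\cdots w_b$ equals the maximum length of a strictly increasing subsequence of $z_a\cdots z_b$.
\end{itemize}
Taking $b=a+1$ shows that the row conditions on $w$ and on $z$ are equivalent. Assume that they hold.

Consider two adjacent rows of $D$ that share $d\ge1$ columns. Let $w$ place $u_1\cdots u_m$ in the upper row and $v_1\cdots v_{m'}$ in the lower one. The column condition fails for these rows exactly when $u_{m-d+t}\le v_t$ for some $t\le d$. In that case $u_1\cdots u_{m-d+t}v_t\cdots v_{m'}$ is weakly increasing of length $m+m'-d+1$. Conversely, a weakly increasing subsequence of this length meets both rows, and it passes from some $u_p$ to some $v_t$ with $p\ge m-d+t$. Then $t\le d$ and $u_{m-d+t}\le v_t$. The same argument with strict inequalities shows that the column condition for $z$ fails exactly when these two rows of $z$ contain a strictly increasing subsequence of length $m+m'-d+1$. Now apply $(*)$.
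\end{proof}

\section{Proof of the Main Theorem and Its Consequences}\label{sec:main}

We begin with an example. Let $D=(3,2)/(1)$, whose reading words are those with $w_1\le w_2>w_3\le w_4$. A CRT fits $D$ when $z=1212$ or $z=1213$, and there are three of these:
\[
\begin{matrix}1&2\\3&4\end{matrix}\qquad\qquad
\begin{matrix}1&2&4\\3&&\end{matrix}\qquad\qquad
\begin{matrix}3&&\\1&2&4\end{matrix}
\]
Their record sets are $\{1,3\}$, $\{1,3\}$, and $\{1\}$. So $s_D=s_{(2,2)}+s_{(3,1)}$ splits into $s_{D,\{1,3\}}=\YQS_{(2,2)}+\YQS_{(1,3)}$ and $s_{D,\{1\}}=\YQS_{(3,1)}$.

\subsection{Proof of the main theorem and results about records}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By parts (a) and (c) of Proposition~\ref{prop:record}, a word $w$ satisfies $Q(w)\in\mathcal Q$ and $\Rec(w)=S$ if and only if $R=R(w)$ satisfies $\sort(R)\in\mathcal Q$ and $\Rec(R)=S$. Group the words by $R(w)$ and apply part (b). This gives the first formula, and Lemma~\ref{lem:fit} then gives the second.
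\end{proof}

Let $S(D)$ be the set of positions, in reading order, of the first cells of the rows of $D$. A semistandard tableau of shape $D$ has record set $S(D)$ exactly when the first entries of its rows strictly increase upward. If a CRT fits $D$, its first column is contained in $S(D)$. So its record set is $S(D)$ exactly when its first column consists of all of $S(D)$, increasing downward. In particular,
\begin{equation}\label{eq:length}
c^\beta_{D,S(D)}=0\quad\text{unless}\quad\ell(\beta)=|S(D)|.
\end{equation}

Now let the rows of $D$ have lengths $\alpha_1,\dots,\alpha_\ell$ from the bottom and share no columns. Then $s_{D,S(D)}=\dI_\alpha$. The entries of the CRTs just described form runs of lengths $\alpha_\ell,\dots,\alpha_1$, each starting in the first column and moving strictly to the right. These are the DIRTs of row strip shape $\alpha^{rev}$, as generated in~\cite[Section 5]{AHM}, and we recover~\eqref{eq:AHM}.

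Proposition~\ref{prop:record} says that, once $Q(w)$ is fixed, the shape of $T(w)$ determines the records. The next result shows that no coarser invariant of the insertion tableau does so for every $Q$. Thus records characterize the decomposition $s_\lambda=\sum_{\lambda(\beta)=\lambda}\YQS_\beta$ without reference to the triple rule.

\begin{proposition}\label{prop:converse}
If $\beta\ne\gamma$ are rearrangements of $\lambda$, then $\Rec(Q_\beta)\ne\Rec(Q_\gamma)$ for some standard Young tableau $Q$ of shape $\lambda$.
\end{proposition}

\begin{proof}
By symmetry we may assume that $\beta_1+\dots+\beta_j<\gamma_1+\dots+\gamma_j$ for some $j$. Fill $D_\beta$ with $1,\dots,n$ in reading order. The result is a CRT $Q_\beta$ in which every entry of the first column is a record. If $Q_\gamma$ had the same record set, it would have the same first column in the same order. All entries in its bottom $j$ rows would then be at least $n+1-(\beta_1+\dots+\beta_j)$, and there are too few such entries to fill those rows.
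\end{proof}

Records also split products. For nonconstant monomials $m$ and $m'$, let $m\prec m'$ equal $mm'$ if the least index of a variable in $m$ is smaller than that in $m'$, and $0$ otherwise. Extend this bilinearly to power series. Grinberg~\cite{Gri} showed that $\dI_\alpha=h_{\alpha_1}\prec\dI_{(\alpha_2,\dots,\alpha_\ell)}$. The following corollary allows any Schur function in place of $h_{\alpha_1}$, and it refines the $\YQS$-positivity of $s_\lambda\YQS_\gamma$ that follows from~\cite{HLMW2}.

\begin{cor}
For every nonempty partition $\lambda$ and nonempty composition $\gamma$, both $s_\lambda\prec\YQS_\gamma$ and $s_\lambda\YQS_\gamma-(s_\lambda\prec\YQS_\gamma)$ are $\YQS$-positive.
\end{cor}

\begin{proof}
Fix a CRT $R_0$ of shape $\gamma$, with $m$ cells, and a standard Young tableau $Q_0$ of shape $\lambda$. The words $w=uv$ with $R(u)=R_0$ and $Q(v)=Q_0$ have generating function $s_\lambda\YQS_\gamma$. Those with a record greater than $m$ have generating function $s_\lambda\prec\YQS_\gamma$. Now $R(w)$ determines $R(u)=R(w)_{\le m}$, and it determines $Q(v)$ and $\Rec(w)$ by Propositions~\ref{prop:RS} and~\ref{prop:record}. So the words with such a record, and the words without one, are unions of classes $\{w:R(w)=R\}$. Apply Proposition~\ref{prop:record}(b).
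\end{proof}

\subsection{Connections to extended Schur functions}

Let $f(X,Y)$ denote $f\in QSym$ evaluated on an ordered alphabet $X$ followed by an ordered alphabet $Y$. Bessenrodt, Luoto, and van Willigenburg~\cite{BLW} proved that $\YQS_\beta(X,Y)$ is a nonnegative combination of the products $\YQS_\gamma(X)\YQS_\delta(Y)$; see~\cite{LMW} for this Young form of their theorem.

\begin{lemma}\label{lem:delete}
If $\E_\alpha$ is $\YQS$-positive and $\alpha'$ is obtained by deleting the bottom row or the first column of $D_\alpha$, discarding empty rows, then $\E_{\alpha'}$ is $\YQS$-positive.
\end{lemma}

\begin{proof}
Each $\YQS_\gamma$ is $F$-positive, so the coefficient of any $F_\eta(X)$ in $\E_\alpha(X,Y)$ is a $\YQS$-positive function of $Y$. In an extended tableau, the letters from $X$ form an extended tableau of some composition shape $\delta$. The $F$-expansion of $\E_\delta$ is a sum over standard extended tableaux, in which $i$ is a descent when $i+1$ lies in a higher row~\cite{AS}. Hence $F_{(r)}$ occurs in $\E_\delta$ only for $\delta=(r)$, and $F_{(1^r)}$ only for $\delta=(1^r)$, each with coefficient $1$. The coefficients of $F_{(\alpha_1)}(X)$ and $F_{(1^{\ell(\alpha)})}(X)$ in $\E_\alpha(X,Y)$ are therefore the two functions $\E_{\alpha'}(Y)$.
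\end{proof}

\begin{theorem}\label{thm:ext}
The function $\E_\alpha$ is $\YQS$-positive if and only if the parts of $\alpha$ greater than $1$ appear in weakly decreasing order.
\end{theorem}

\begin{proof}
$(\Leftarrow)$ This direction is due to Marcum and Niese~\cite{MN}; we deduce it from Theorem~\ref{thm:main}. In an immaculate tableau of shape $\alpha$, take two rows of length greater than $1$ separated only by rows of length $1$. Consider the factor of the reading word formed by all these rows. A weakly increasing subsequence that uses one of the intermediate letters starts with that letter, uses no other intermediate letter, and misses the first letter of the lower row. So it is no longer than the lower row. Hence, as in the proof of Lemma~\ref{lem:fit}, the two long rows satisfy the column condition exactly when the factor has no weakly increasing subsequence longer than the lower row. By Proposition~\ref{prop:RS}, this is a condition on $Q(w)$. Thus the reading words of extended tableaux are described by conditions on $Q(w)$ and a fixed record set.

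$(\Rightarrow)$ Suppose that $\E_\alpha$ is $\YQS$-positive and that $2\le\alpha_i<\alpha_j$, where $i<j$ and all parts in between equal $1$. Delete $i-1$ rows and $\alpha_i-2$ columns using Lemma~\ref{lem:delete}. We may then assume that $\alpha=(2,1^k,m,\gamma)$ with $k\ge0$ and $m\ge3$. Let $\ell=\ell(\alpha)$.

We claim that no exponent vector in $\E_\alpha$ begins with $(1^{k+1},m')$ where $m'\ge3$. In an extended tableau $U$ of such a weight, some $k+2$ lies in column $3$ or beyond. Since entries in row $r$ are at least $r$, it lies in row $k+2$, and $U(1,k+2)=U(2,k+2)=k+2$. Then all $k+2$ cells of the bottom $k+1$ rows hold letters at most $k+1$. Only $k+1$ such letters are available, which proves the claim.

Next, put $k+1$ in cell $(2,1)$ of $D_\alpha$ and the row index in every other cell. This is an extended tableau with exponent vector $\eta=(1^k,2,m,\gamma)$. So there is an SSYCT $T$ of weight $x^\eta$ whose shape $\beta$ indexes a term of the expansion of $\E_\alpha$. By positivity, every monomial of $\YQS_\beta$ occurs in $\E_\alpha$. Since $x^\beta$ occurs, we have $\ell(\beta)\ge\ell$ and $\beta_1+\dots+\beta_{k+1}\le k+2$.

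As $T$ uses only the letters $1,\dots,\ell$, its first column is $1,\dots,\ell$. Its $k+2$ entries that are at most $k+1$ lie in the bottom $k+1$ rows, so they fill those rows. Exactly one of these rows, say row $r$, has length $2$, and $T(2,r)=k+1$. If $r\le k$, then $T(1,r+1)\le T(2,r)$ while cell $(2,r+1)$ is empty, contrary to the triple rule. So $r=k+1$. All $m$ copies of $k+2$ lie in row $k+2$, and therefore $\beta=(1^k,2,m',\dots)$ with $m'\ge3$.

Finally, fill row $r$ of $D_\beta$ with $r$ if $r\le k+2$ and with $r+1$ otherwise, and then change the entry of cell $(2,k+1)$ to $k+3$. The hypothesis of the triple rule holds only for the cells $(2,k+1)$ and $(1,k+2)$, and there its conclusion is $k+2<k+3$. So this is an SSYCT. Its exponent vector begins with $(1^{k+1},m')$, contradicting the claim.
\end{proof}

\subsection{Connections to key polynomials}

The link between Proposition~\ref{prop:cauchy} and Mason's insertion was developed by Azenhas and Emami~\cite{AE}, and the products of flagged complete homogeneous polynomials that appear below were studied by Ehrhard~\cite{Ehr}. Our observation is that, by~\eqref{eq:length}, this identity in $\ell$ variables determines the whole expansion in $QSym$.

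\begin{proof}[Proof of Theorem~\ref{thm:key}]
(a) By~\eqref{eq:length}, only compositions $\beta$ of length $\ell$ occur in $\dI_\alpha$. Set $x_i=0$ for $i>\ell$. An immaculate tableau with $\ell$ rows and entries at most $\ell$ has first column $1,\dots,\ell$, and the rest of row $j$ is an arbitrary multiset from $\{j,\dots,\ell\}$. By Propositions~\ref{prop:atom} and~\ref{prop:cauchy},
\[
\sum_\beta\Big(\sum_\alpha c_{\alpha,\beta}\,y^\alpha\Big)\A_\beta
=\prod_{j=1}^\ell x_jy_j\prod_{1\le j\le i\le\ell}\frac1{1-x_iy_j}
=\sum_\beta\kappa_\beta\,\A_\beta.
\]
The last step uses the fact that adding $1$ to every entry of $a$ multiplies $\kappa_a$ and $\A_a$ by the product of their variables. The $\A_\beta$ have distinct leading monomials, so we may compare coefficients.

(b) The vanishing statement is~\eqref{eq:length}. Fix $a_1<\dots<a_\ell$, and consider the semistandard tableaux of shape $\lambda/\mu$ in which row $j$ begins with $a_j$. Deleting the first cell of each row gives a tableau of shape $\lambda/(\mu+(1^\ell))$ whose entries in row $j$ are at least $a_j$. This is a bijection. Indeed, when the first cells are restored, an entry directly above $a_j$ is at least $a_{j+1}$, and a cell directly below $a_j$ can only be the first cell of row $j-1$.

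By the flagged Jacobi--Trudi formula~\cite[Theorem 3.5]{Wac}, the smaller tableaux have generating function
\[
\det\big[h_{\lambda_i-\mu_j-1-i+j}(x_{a_j},x_{a_j+1},\dots)\big]_{i,j=1}^\ell.
\]
On the other hand, for every integer vector $\gamma$ of length $\ell$,
\[
\dI_\gamma=\sum_{a_1<\dots<a_\ell}\ \prod_{j=1}^\ell x_{a_j}\,h_{\gamma_j-1}(x_{a_j},x_{a_j+1},\dots).
\]
Multiplying the determinant by $x_{a_1}\cdots x_{a_\ell}$ and summing over the $a_j$ gives
\[
s_{D,S}=\sum_{\sigma\in S_\ell}\sgn(\sigma)\,\dI_{\sigma(\lambda+\rho)-\mu-\rho}.
\]
By (a), $c^\beta_{D,S}=\sum_\sigma\sgn(\sigma)[y^{\sigma(\lambda+\rho)}]\,y^{\mu+\rho}\kappa_\beta$. By~\eqref{eq:weyl}, this is the coefficient of $s_\lambda$ in $\pi_{w_0}(y^\mu\kappa_\beta)$.
\end{proof}

The numbers in part (b) are the refined Littlewood--Richardson coefficients, which give the multiplicities in Kostant--Kumar modules~\cite{KRV}.

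Dominance of $\beta$ by $\alpha$ is necessary for $c_{\alpha,\beta}>0$~\cite[Lemma 4.2]{AHM}. We can now give a condition that is also sufficient. Let $C_i=\{j:\beta_j\ge i\}$. For $J\subseteq\{1,\dots,\ell\}$, let $r_i(J)$ be the maximum of $|J\cap B|$ over the subsets $B\subseteq\{1,\dots,\ell\}$ of size $|C_i|$ whose $k$th smallest element is at most that of $C_i$ for all $k$. Fink, M\'esz\'aros, and St.~Dizier~\cite{FMS} proved that the exponent vectors of $\kappa_\beta$ are exactly the lattice points in the Minkowski sum of the matroid polytopes with rank functions $r_1,r_2,\dots$. Together with Theorem~\ref{thm:key}(a), this gives the following.

\begin{cor}
Let $\alpha$ and $\beta$ have the same size and the same length $\ell$. Then $c_{\alpha,\beta}>0$ if and only if $\sum_{j\in J}\alpha_j\le\sum_ir_i(J)$ for every $J\subseteq\{1,\dots,\ell\}$.
\end{cor}

\subsection{The dual decomposition in $NSym$}

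Let $\{\I_\alpha\}$ and $\{\dYQS_\beta\}$ be the bases of $NSym$ dual to $\{\dI_\alpha\}$ and $\{\YQS_\beta\}$. Transposing Theorem~\ref{thm:key}(a) gives the following.

\begin{cor}
For every composition $\beta$, the linear map $y^\alpha\mapsto\I_\alpha$ sends $\kappa_\beta$ to $\dYQS_\beta$. In particular, for a partition $\lambda$,
\[
\dYQS_{\lambda^{rev}}=\sum_{\ell(\alpha)=\ell(\lambda)}K_{\lambda,\alpha}\,\I_\alpha,
\]
where $K_{\lambda,\alpha}$ is the Kostka number.
\end{cor}

For example, $\dYQS_{(1,2,3)}$ is $2\I_{(2,2,2)}$ plus the sum of $\I_\alpha$ over the six rearrangements $\alpha$ of $(3,2,1)$. This agrees with the computation in~\cite[Section 5]{AHM}.

\section{The Inverse Decomposition}\label{sec:inverse}

Since $c_{\alpha,\beta}=0$ unless $\ell(\alpha)=\ell(\beta)$, the same is true of $b_{\beta,\alpha}$. We may therefore work with one length $\ell$ at a time.

\begin{proof}[Proof of Theorem~\ref{thm:inverse}(a)]
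Define a linear functional on polynomials in $y$ by
\[
\phi(g)=\sum_{\sigma\in S_\ell}\sgn(\sigma)\,[y^{\sigma(\lambda+\tau)}]\,y^\tau g.
\]
By Theorem~\ref{thm:key}(a), the right side of the desired formula is $\sum_\beta\phi(\kappa_\beta)\YQS_\beta$. Note that $\phi(g)=0$ if $y^\tau g$ is fixed by some $\s_i$. Let $J=\{i<\ell:\lambda_i=\lambda_{i+1}\}$.

If $i\notin J$, then $\tau_i=\tau_{i+1}$, so $\phi(\kappa_\beta)=0$ whenever $\beta_i\le\beta_{i+1}$. If $i\in J$, then $\tau_i=\tau_{i+1}+1$, so
\[
y^\tau(\pi_ig-g)=y^\tau y_{i+1}\,\frac{g-\s_ig}{y_i-y_{i+1}}
\]
is fixed by $\s_i$. Thus $\phi(\pi_ig)=\phi(g)$, and $\phi(\kappa_{\s_i\beta})=\phi(\kappa_\beta)$ for all $\beta$.

Suppose $\phi(\kappa_\beta)\ne0$. Using the exchanges $\s_i$ with $i\in J$, rearrange $\beta$ to a composition $\nu$ with $\nu_i\ge\nu_{i+1}$ for all $i\in J$. Then $\phi(\kappa_\nu)\ne0$, which forces $\nu_i>\nu_{i+1}$ for $i\notin J$. So $\kappa_\nu=y^\nu$. Both $\nu+\tau$ and $\lambda+\tau$ are strictly decreasing, so $\phi(y^\nu)\ne0$ implies $\nu=\lambda$. The exchanges we used fix $\lambda$, and hence $\beta=\lambda$. Finally, $\phi(\kappa_\lambda)=\phi(y^\lambda)=1$.
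\end{proof}

For general $\beta$, put $\Delta=\prod_{1\le i<j\le\ell}(1-x_j/x_i)$ and $B_\beta=\Delta\A_\beta$.

\begin{lemma}\label{lem:B}
If $\alpha$ and $\beta$ have length $\ell$, then $b_{\beta,\alpha}=[x^\alpha]B_\beta$. If $\beta_i<\beta_{i+1}$, then
\[
B_{\s_i\beta}=(\s_i-1)\frac{B_\beta}{1-t_i}.
\]
\end{lemma}

\begin{proof}
The noncommutative Jacobi--Trudi formula~\cite{BBSSZ} states that
\[
\I_\alpha=\sum_{\sigma\in S_\ell}\sgn(\sigma)\,H_{\alpha_1+\sigma(1)-1}\cdots H_{\alpha_\ell+\sigma(\ell)-\ell},
\]
where $\langle H_{a_1}\cdots H_{a_\ell},f\rangle=[x^a]f$ for $f\in QSym$. Now use $b_{\beta,\alpha}=\langle\I_\alpha,\YQS_\beta\rangle$, Proposition~\ref{prop:atom}, and the Vandermonde expansion $\Delta=\sum_\sigma\sgn(\sigma)\prod_ix_i^{i-\sigma(i)}$. The recursion holds because $\Delta/(1-t_i)$ is fixed by $\s_i$.
\end{proof}

\begin{example}\label{ex:counter}
Let $\beta=(4,2,6,4)=\s_1\s_3(2,4,4,6)$. Then
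\[
B_\beta=x^\beta\Big(1-\frac{x_2^2}{x_1^2}\Big)\Big(1-\frac{x_4^2}{x_3^2}\Big)
\Big(1-\frac{x_3}{x_1}\Big)\Big(1-\frac{x_4}{x_1}\Big)\Big(1-\frac{x_3}{x_2}\Big)\Big(1-\frac{x_4}{x_2}\Big).
\]
The monomial $x_3x_4/(x_1x_2)$ arises from the six factors in exactly two ways, as $(x_3/x_1)(x_4/x_2)$ and as $(x_4/x_1)(x_3/x_2)$. Both have positive sign, so $b_{(4,2,6,4),(3,1,7,5)}=2$.
\end{example}

We prove Theorem~\ref{thm:inverse}(b) with three lemmas.

\begin{lemma}\label{lem:three}
If $\ell\le3$, then $M(\ell)=1$.
\end{lemma}

\begin{proof}
If $\beta$ is weakly increasing, then $B_\beta=x^\beta\Delta$, whose nonzero coefficients are $\pm1$. If $\beta$ is weakly decreasing, Theorem~\ref{thm:inverse}(a) applies, and the indices in its sum are distinct. Four cases remain, all with $\ell=3$. Let $p\le q\le r$ be the parts of $\beta$. One or two applications of the recursion in Lemma~\ref{lem:B} write $B_\beta$ as a sum of eight monomials with the following signs and exponent vectors.
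{\small
\[
\begin{array}{c|c|llll}
(q,p,r)&+&(q,p,r)&(q-1,p-1,r+2)&(p-1,q,r+1)&(p,q-1,r+1)\\
p<q&-&(p,q,r)&(p-1,q-1,r+2)&(q-1,p,r+1)&(q,p-1,r+1)\\\hline
(p,r,q)&+&(p,r,q)&(p-2,r+1,q+1)&(p-1,q+1,r)&(p-1,q,r+1)\\
q<r&-&(p,q,r)&(p-2,q+1,r+1)&(p-1,r+1,q)&(p-1,r,q+1)\\\hline
(q,r,p)&+&(q,r,p)&(p,q,r)&(p-1,r+1,q)&(q-1,p,r+1)\\
p<q<r&-&(p,r,q)&(q,p,r)&(q-1,r+1,p)&(p-1,q,r+1)\\\hline
(r,p,q)&+&(r,p,q)&(p,q,r)&(q,p-1,r+1)&(p-1,r,q+1)\\
p<q<r&-&(q,p,r)&(p,r,q)&(r,p-1,q+1)&(p-1,q,r+1)
\end{array}
\]}%
The four vectors in each line are distinct, so every coefficient lies in $\{-1,0,1\}$.
\end{proof}

\begin{lemma}\label{lem:matrices}
Let $\ell=m+m'$ with $m,m'\ge1$. Let $\lambda$ and $\nu$ be partitions of lengths $m$ and $m'$ whose consecutive parts differ by more than $\ell$, with $\lambda_m>\ell$ and $\nu_{m'}>\lambda_1$. Let $\beta=(\lambda,\nu)$. Then for $r\in\{0,\dots,m'\}^m$, $c\in\{0,\dots,m\}^{m'}$, and $\sigma\in S_m$,
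\[
b_{\beta,(\sigma(\lambda-r),\,\nu+c)}=\sgn(\sigma)(-1)^{r_1+\dots+r_m}N(r,c),
\]
where $N(r,c)$ is the number of $m\times m'$ matrices of zeros and ones with row sums $r$ and column sums $c$.
\end{lemma}

\begin{proof}
The increasing rearrangement of $\beta$ is $(\lambda^{rev},\nu^{rev})$, and we reach $\beta$ from it by exchanges within the two blocks. So $\A_\beta$ factors, and
\[
B_\beta=B_\lambda(x_1,\dots,x_m)\,B_\nu(x_{m+1},\dots,x_\ell)\prod_{i\le m<j}(1-x_j/x_i).
\]
Since $(x_1\cdots x_m)^{\lambda_m}$ divides $\A_\lambda$ and $\lambda_m>\ell$, all exponents in $B_\lambda$ are positive. Lemma~\ref{lem:B} and Theorem~\ref{thm:inverse}(a) therefore give $B_\lambda=\sum_{u\in S_m}\sgn(u)x^{u(\lambda)}$. The same reasoning applies to $\nu$.

The last product in $B_\beta$ is the sum of $(-1)^{r'_1+\dots+r'_m}x^{(-r',c')}$ over all $m\times m'$ matrices of zeros and ones, where $r'$ and $c'$ are the row and column sums. Because the gaps in $\lambda$ exceed $\ell$, the equation $u(\lambda)-r'=\lambda-r$ forces $u$ to be the identity and $r'=r$. The second block is treated in the same way. This proves the formula when $\sigma$ is the identity. The general case follows because $B_\beta$ is antisymmetric in $x_1,\dots,x_m$.
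\end{proof}

For the upper bound we expand $\theta_u$ in terms of permutations, as in the work of Kostant and Kumar~\cite{KK}. Let $\|f\|$ be the sum of the absolute values of the coefficients of a Laurent polynomial $f$.

\begin{lemma}\label{lem:upper}
If $\ell(\beta)=\ell$, then $\|B_\beta\|\le\ell!\,3^{\binom\ell2}$.
\end{lemma}

\begin{proof}
Permutations of the variables are linearly independent over the field of rational functions. So for $u\in S_\ell$ there is a unique expansion of operators
\[
\Delta\theta_u=\sum_{v\in S_\ell}f_{v,u}\,v
\]
with rational functions $f_{v,u}$. If $u\ne w_0$, then $f_{w_0,u}=0$, since $\theta_u$ is a product of fewer than $\binom\ell2$ operators $\theta_i$. For a reduced word $i_1i_2\cdots$ of $w_0$, the monomials $\s_{i_1}\cdots\s_{i_{k-1}}(t_{i_k})$ run once through the $x_j/x_i$ with $i<j$. So the coefficient of $w_0$ in $\theta_{w_0}$ is $\Delta^{-1}$, and $f_{w_0,w_0}=1$.

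As operators, $\s_i=1+(1-t_i)\theta_i$ and $\Delta\s_i=-t_i\s_i\Delta$. Also $\theta_i\theta_u=\pm\theta_{u'}$, where $u'$ is $\s_iu$ or $u$. Hence
\[
-t_i\s_i\Delta\theta_u=\Delta\theta_u\pm(1-t_i)\Delta\theta_{u'}.
\]
Comparing coefficients of $v$ gives
\[
-t_i\,\s_i(f_{\s_iv,u})=f_{v,u}\pm(1-t_i)f_{v,u'}.
\]
Thus if $f_{v,u}$ is a Laurent polynomial of norm at most $K$ for all $u$, then $f_{\s_iv,u}$ is a Laurent polynomial of norm at most $3K$ for all $u$. Every $v$ is reached from $w_0$ in at most $\binom\ell2$ such steps, so $\|f_{v,u}\|\le3^{\binom\ell2}$ for all $u$ and $v$.

Finally, let $a$ be the weakly increasing rearrangement of $\beta$. For a suitable $u$ we have $B_\beta=\Delta\theta_ux^a=\sum_vf_{v,u}\,v(x^a)$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}(b)]
Lemma~\ref{lem:three} gives $M(\ell)=1$ for $\ell\le3$, and Lemmas~\ref{lem:B} and~\ref{lem:upper} give the upper bound. The remaining statements come from Lemma~\ref{lem:matrices}.

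Take $m=2$, $m'=k$, $r=(1,k-1)$, and $c=(1^k)$. Then $N(r,c)=k$, so both $k$ and $-k$ occur in length $k+2$. Thus $M(\ell)\ge\ell-2\ge2$ for $\ell\ge4$, and every integer occurs.

For the lower bound we may assume $\ell\ge2$ and take $m=\lfloor\ell/2\rfloor$. There are $2^{\lfloor\ell^2/4\rfloor}$ matrices, and at most $(m'+1)^m(m+1)^{m'}\le\ell^\ell$ pairs $(r,c)$. So some $N(r,c)$ is at least $2^{\lfloor\ell^2/4\rfloor}\ell^{-\ell}$.
\end{proof}

Conjecture 6.1 of~\cite{AHM} also asserts that $\sum_\alpha b_{\beta,\alpha}$ is $1$ when $\beta=(1^{\ell-1},n-\ell+1)$ and is $0$ otherwise. This part is true. Theorem~\ref{thm:key}(a) gives $y^\alpha=\sum_\beta b_{\beta,\alpha}\kappa_\beta$. Summing over the compositions $\alpha$ of $n$ of length $\ell$, the left side becomes $y_1\cdots y_\ell\,h_{n-\ell}(y)=\kappa_{(1^{\ell-1},n-\ell+1)}$, and we compare coefficients of key polynomials.

\section{Future Directions}\label{sec:future}

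Theorem~\ref{thm:inverse} shows that $\log M(\ell)$ has order $\ell^2$, but it does not determine the constant. We also do not know whether Example~\ref{ex:counter}, which has degree $16$, is a smallest counterexample. A cancellation-free rule for all of the $b_{\beta,\alpha}$ would bear on both questions. By Theorem~\ref{thm:key}, such a rule is the same as one for expanding a monomial into key polynomials.

Our results concern quasisymmetric functions, and we have not extended the polynomial lift of~\cite{MS} or the filtrations of~\cite{LO} to the functions $s_{D,S}$. It would be interesting to know for which pairs $(D,S)$ such extensions exist.

\end{document}
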